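# Heat Current That Survives Infinite Coupling in the Non-Commutative Spin-Boson Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat current through a small quantum system is generally expected to decay to zero at strong system-bath coupling. We prove that this expectation fails for the non-equilibrium spin-boson model with non-commutative coupling operators. For Brownian-type baths at any positive temperatures, the steady-state current converges as the coupling strength diverges, and we obtain its limit in closed form. The limit is a Landauer current that does not depend on the system energy gap. It is nonzero whenever the two coupling axes are neither parallel nor orthogonal, and it can be tuned arbitrarily close to the current of a perfect ballistic channel. Thermal rectification disappears in the same limit. The long-time limit is taken first, and no Born, Markov or adiabatic approximation is made.

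---

*Introduction.* How much heat a nano-scale junction can carry is a basic question for thermal control and for quantum machines. The non-equilibrium spin-boson model (NESB) is the standard setting for it [1]. In the conventional model (c-NESB), the current first grows with the coupling strength $\alpha$, then turns over and decays [2,3], as does the output of strongly coupled heat machines [4]. A saturation was reported in an approximate Green's function treatment [5], but decay is the accepted behavior. Ludwin *et al.* recently noted that they knew of no counterexample [6]. They built one in a particle-scattering model by adding a level that does not couple to the baths, and left spin-boson systems open.

Non-commutative coupling operators (nc-NESB) provide an additional route for heat, directly from bath to bath [7,9]. Duan *et al.* [8] derived its weak-coupling law $I\sim\alpha^2$ and found numerically that rotating one operator strongly enhances the current. They still regarded the turnover as unavoidable. Brenes, Garwoła and Segal [11] showed by reaction-coordinate simulations that non-commuting operators are optimal at strong coupling. They also reported that the effective Hamiltonian theory [10] misses this current, and that they had no scaling relation for it at ultrastrong coupling. The rigorous ultrastrong-coupling results of Ref. [12] concern a single coupling operator at finite times.

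In this paper, we determine the steady-state current of the nc-NESB exactly in the limit $\alpha\to\infty$. The scaling law is $I\sim\alpha^0$, although every level of the system is strongly coupled to both baths. The enhancement over a decaying c-NESB current is therefore unbounded. We then optimize the limiting current and examine rectification. The complete proof is given in the Supplemental Material.

*Model and methods.* With $\hbar=k_B=1$ and $g=\sqrt\alpha$, the Hamiltonian of Ref. [8] is

$$
H=\Delta\sigma_z+\sum_{\nu=1,2}\left(H_\nu+g\,\sigma_\nu B_\nu\right),\qquad
B_\nu=\int_0^\infty\! d\omega\,\eta_\nu(\omega)\,[b_\nu(\omega)+b_\nu^\dagger(\omega)]. \tag{1}
$$

Here $H_\nu=\int d\omega\,\omega\, b^\dagger_\nu b_\nu$. The coupling operators are $\sigma_\nu=\mathbf n_\nu\cdot\boldsymbol\sigma$, with $\boldsymbol\sigma=(\sigma_x,\sigma_z)$, $\mathbf n_1=(1,0)$ and $\mathbf n_2=(\sin\theta,\cos\theta)$. They commute only at $\theta=\pi/2$.

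The spectral densities are $\alpha j_\nu$, where $j_\nu=\pi\eta_\nu^2$. Unequal coupling strengths are absorbed in the $j_\nu$. We take each $j_\nu$ to be an odd rational function with

$$
C^{-1}\frac{\omega}{1+\omega^4}\le j_\nu(\omega)\le C\,\frac{\omega}{1+\omega^4}\qquad(\omega>0) \tag{2}
$$

for some constant $C$. This class contains the Brownian baths of Refs. [9,11]. It also contains the super-Ohmic bath of Ref. [8] once an arbitrarily weak Brownian background is added.

Each bath has a response kernel $K_\nu(t)=\frac2\pi\int_0^\infty j_\nu\sin\omega t\,d\omega$ for $t\ge0$. The kernel decays exponentially and obeys $|K_\nu(t)|\le \mathrm{const}\times t$. Its transform

$$
\hat K_\nu(z)=\int_0^\infty K_\nu(t)e^{izt}dt=\frac2\pi\int_0^\infty\frac{\omega j_\nu(\omega)}{\omega^2-z^2}\,d\omega \tag{3}
$$

satisfies $\operatorname{Im}\hat K_\nu(\omega)=j_\nu(\omega)$ and $\hat K_\nu(\omega)=O(\omega^{-2})$ on the real axis. The static responses $\lambda_\nu=\hat K_\nu(0)$ define the matrix $\Lambda=\sum_\nu\lambda_\nu\mathbf n_\nu\mathbf n_\nu^{T}$, with eigenvalues

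$$
\Lambda_\pm=\tfrac12\Big[\lambda_1+\lambda_2\pm\sqrt{(\lambda_1-\lambda_2)^2+4\lambda_1\lambda_2\sin^2\theta}\,\Big]. \tag{4}
$$

Let $\mathbf e$ and $\mathbf f$ be the unit eigenvectors for $\Lambda_+$ and $\Lambda_-$, and let $c_\nu=\mathbf n_\nu\cdot\mathbf f$.

The spin starts in an arbitrary state. The baths start in thermal states with temperatures $T_\nu>0$ and Bose functions $N_\nu(\omega)$. We denote by $\bar I(\tau)$ the current $-d\langle H_1\rangle/dt$ averaged over $0<t<\tau$, so uniqueness of the steady state need not be assumed.

*Scaling relation of heat current.* Our main result is the following.

**Theorem.** *Assume Eq. (2), $0\le\theta<\pi/2$ and $\Lambda_+\ne\Lambda_-$. For every $\Delta$ and all $T_1,T_2>0$,*

$$
\lim_{\alpha\to\infty}\ \limsup_{\tau\to\infty}\,|\bar I(\tau)-I_\infty|=0,\qquad
I_\infty=\int_0^\infty\frac{d\omega}{2\pi}\,\omega\,\mathcal T(\omega)\,[N_1(\omega)-N_2(\omega)], \tag{5}
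$$

*where*

$$
\mathcal T(\omega)=\frac{4c_1^2c_2^2\,j_1(\omega)j_2(\omega)}{|D(\omega)|^2},\qquad
D(\omega)=\Lambda_+-c_1^2\hat K_1(\omega)-c_2^2\hat K_2(\omega). \tag{6}
$$

The condition $\Lambda_+\neq\Lambda_-$ excludes only the point $\theta=0$, $\lambda_1=\lambda_2$. The product $c_1c_2$ vanishes only if some $\mathbf n_\nu$ is an eigenvector of $\Lambda$, which requires $\theta=0$. Hence $I_\infty\neq0$ for all $0<\theta<\pi/2$ and $T_1\ne T_2$. The gap $\Delta$ drops out, in line with the insensitivity to $\Delta$ seen numerically in Ref. [8].

The physical picture is the Born-Oppenheimer picture of a Jahn-Teller system [14]. A static spin direction $\mathbf s$ displaces the baths and produces the field $-\alpha\Lambda\mathbf s$. Self-consistency then gives two wells, $\mathbf s=\pm\mathbf e$, and two saddles, $\mathbf s=\pm\mathbf f$.

In a well the spin splitting is $2\alpha\Lambda_+$, so real spin flips are frozen out. Virtual flips remain, driven by the transverse field $g(c_1B_1+c_2B_2)$. To second order they give

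$$
H_{\rm eff}=H_1+H_2-\frac{(c_1B_1+c_2B_2)^2}{2\Lambda_+}, \tag{7}
$$

in which $\alpha$ has cancelled. Equation (6) is the transmission of this harmonic junction [15]. For commuting operators there is no transverse field, and the channel is absent.

This picture is not a proof. Because $\tau\to\infty$ comes first, the system might hop between wells, linger at a saddle, or be trapped on the upper adiabatic sheet [16]. The proof rules out trapping by sum rules and the saddles by causality. Energy conservation then shows that all remaining processes carry no heat in the limit.

*Optimization of heat current.* For identical baths, put $k=\hat K/\lambda$. Then $\Lambda_\pm=\lambda(1\pm\sin\theta)$ and $c_\nu^2=(1-\sin\theta)/2$, so

$$
\mathcal T=\frac{r^2(\operatorname{Im}k)^2}{|1-rk|^2},\qquad r=\frac{1-\sin\theta}{1+\sin\theta}. \tag{8}
$$

Transmission is perfect at every frequency where $r\operatorname{Re}k=1$. For the bath of Ref. [8], the plateau tends to the value given by $k=(1-4i\omega-\omega^2)/(1-i\omega)^4$ as the added background is removed. For a Brownian bath, $k=\omega_0^2/(\omega_0^2-\omega^2-i\gamma\omega)$ and

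$$
\mathcal T=\frac{r^2\omega_0^4\gamma^2\omega^2}{[(\omega_0^2-\omega^2)^2+\gamma^2\omega^2]\,[((1-r)\omega_0^2-\omega^2)^2+\gamma^2\omega^2]}. \tag{9}
$$

Now let $\theta\to0^+$ and then $\omega_0=\gamma\to\infty$. Equation (9) tends to 1 at every $\omega>0$. Since $\mathcal T\le1$, dominated convergence gives

$$
I_\infty\to\frac{\pi}{12}\,(T_1^2-T_2^2). \tag{10}
$$

This is the current of a perfect ballistic channel, whose conductance is the thermal conductance quantum [13].

Conversely, Eq. (S3) below shows that the steady-state current never exceeds $\pi T_1^2/12$, whatever the values of $\alpha$, $\Delta$ and $\theta$. For $T_2\ll T_1$, the optimized plateau is therefore arbitrarily close to the global maximum of the model. Any overshoot at intermediate coupling is then arbitrarily small.

For $\lambda_1\ne\lambda_2$, the limit $I_\infty$ vanishes both at $\theta=0$ and as $\theta\to\pi/2$. The optimal angle is then strictly intermediate. Ref. [8] observed such angles numerically at its largest (equal) couplings.

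*Thermal rectification.* The transmission in Eq. (6) does not depend on temperature, so exchanging $T_1$ and $T_2$ only reverses the sign of $I_\infty$. For $0<\theta<\pi/2$, the rectification ratio therefore tends to 1 as $\alpha\to\infty$, however asymmetric the baths are. The rectification found in Refs. [8,11] is a finite-coupling effect.

*Summary.* We have proved that the steady-state current of the nc-NESB tends to an explicit Landauer value at infinite coupling. This value is generically nonzero, is independent of the system gap, and can approach the ballistic limit. Decay of the current at strong coupling is thus not universal, even for a single qubit between bosonic baths.

The theorem gives no rate of convergence and does not exclude a maximum at finite $\alpha$. It leaves open the degenerate point $\theta=0$, $\lambda_1=\lambda_2$. It also does not cover baths outside Eq. (2), including that of Ref. [8] with no background at all.

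---

## Supplemental Material: Proof of the Theorem

### A. Steady states and notation

We use input fields [17]. The Heisenberg equations give

$$
e^{i\omega t}b_\nu(\omega,t)=b_\nu(\omega)-ig\eta_\nu(\omega)\int^t e^{i\omega t'}\sigma_\nu(t')\,dt',
$$

where $b_\nu(\omega)$ is the thermal input. Thus $B_\nu=\xi_\nu-gK_\nu*\sigma_\nu$, with $\xi_\nu(t)$ the free Gaussian field.

Define $\boldsymbol\xi=\sum\mathbf n_\nu\xi_\nu$, $M(t)=\sum K_\nu(t)\mathbf n_\nu\mathbf n_\nu^T$ and $\mathbf a\wedge\mathbf b=a_xb_z-a_zb_x$. The field acting on the spin is $g\mathbf X$, where

$$
\mathbf X=\frac{\Delta}{g}\,\mathbf z+\boldsymbol\xi-g\,M*\boldsymbol\sigma, \tag{S1}
$$

and $\mathbf z=(0,1)$. The spin obeys

$$
\dot\sigma_x=-2g\sigma_yX_z,\qquad \dot\sigma_z=2g\sigma_yX_x,\qquad \dot\sigma_y=2g\,\boldsymbol\sigma\wedge\mathbf X. \tag{S2}
$$

At equal times, the bath operators are canonical and commute with the spin.

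We purify the thermal inputs by thermofield doubling [18]. The copy fields commute with all physical operators. At fixed $g$, the correlation functions of the spin, inputs and copies are bounded and equicontinuous in time. Every sequence $\tau\to\infty$ therefore has a subsequence along which their time averages converge.

The limit is a stationary state, represented by a vector $\Omega$, in which the integrals above start at $-\infty$. It suffices to prove $I\to I_\infty$ along an arbitrary family of such states with $g\to\infty$.

Let $\mathcal H_{\rm in}$ be the space generated from $\Omega$ by the inputs and copies. It does not depend on $g$, and $\Omega$ is its only time-invariant vector. Because $T_\nu>0$, the vectors $W'\Omega$, with $W'$ a bounded function of the copies, are dense in $\mathcal H_{\rm in}$ [18].

We use the following notation.

- $\|O\|$ means $\|O\Omega\|$, and $\lesssim$ hides constants independent of $g$ and of the state.
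- The generator $L$ is defined by $O(t)\Omega=e^{-iLt}O\Omega$. Positive frequencies correspond to emission.
- $\mu_\nu$ is the spectral measure of $L$ in $\sigma_\nu\Omega$, and $\mu=\mu_1+\mu_2$. As $\mathbf n_1$ and $\mathbf n_2$ are independent, $\mu$ controls both components of $\boldsymbol\sigma$.
- $O[\varphi]=\int\varphi(t)O(t)dt$, so $O[\varphi]\Omega=\tilde\varphi(L)O\Omega$ with $\tilde\varphi(\omega)=\int\varphi\, e^{-i\omega t}dt$.
- A *test function* is a Schwartz function with zero integral.

### B. Power balance

Let $q_\nu(\omega)=\sqrt{2\omega j_\nu(\omega)}$ for $\omega>0$, and $q_\nu=0$ otherwise. Define

$$
u_\nu=\int_0^\infty\! d\omega\sqrt{\frac{\omega}{2\pi}}\;b_\nu(\omega)\Omega,\qquad v_\nu=u_\nu-ig\,q_\nu(L)\sigma_\nu\Omega .
$$

The incoming power is $\|u_\nu\|^2=P_\nu\equiv\pi T_\nu^2/12$. The current out of bath $\nu$ is

$$
I_\nu=g\langle\sigma_\nu\dot B_\nu\rangle=2g\operatorname{Re}\Big\langle\sigma_\nu\Omega,\,-i\!\int\! d\omega\,\omega\eta_\nu b_\nu(\omega,0)\Omega\Big\rangle .
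$$

Insert $b_\nu(\omega,0)$ and use $\operatorname{Re}\int_0^\infty e^{-i(\omega-L)t}dt=\pi\delta(\omega-L)$. This gives $I_\nu=2g\operatorname{Re}\langle\sigma_\nu\Omega,-iq_\nu u_\nu\rangle-g^2\|q_\nu\sigma_\nu\Omega\|^2$, that is,

$$
I_\nu=P_\nu-\|v_\nu\|^2,\qquad \|v_1\|^2+\|v_2\|^2=P_1+P_2. \tag{S3}
$$

The second equation is $I_1+I_2=0$, which holds because $\langle\boldsymbol\sigma\cdot\mathbf X\rangle$ stays bounded in time. In particular $g\|q_\nu\sigma_\nu\Omega\|\le2\sqrt{P_1+P_2}$, so Eq. (2) yields the emission bound

$$
g^2\int_0^\infty\frac{\omega^2}{1+\omega^4}\,d\mu\lesssim1. \tag{S4}
$$

### C. Spectral bounds

We next bound the absorption side. We drop the index $\nu$ where only one bath is involved.

*Output commutator.* For smooth $h$ with compact support in $\omega>0$, put

$$
A(t)=\int h(\omega)e^{i\omega t}b(\omega,t)\,d\omega .
$$

Then $A(\infty)-A(-\infty)=g\sigma[\chi]$, with $\tilde\chi=-2\pi i\eta h$. At all times $\|A^\dagger\|^2=\|A\|^2+\int|h|^2$. The triangle inequality gives

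$$
g^2\|\sigma[\chi]^\dagger\|^2\lesssim g^2\|\sigma[\chi]\|^2+\int|h|^2(1+N)\,d\omega .
$$

The left side involves $\mu$ at negative frequencies, and the right side involves it at positive frequencies. Let $|h|^2$ increase to $\omega$ on $(0,R)$ and use Eq. (S4). For $R\ge1$,

$$
g^2\int_{|\omega|<R}\frac{\omega^2}{1+\omega^4}\,d\mu\lesssim R^2. \tag{S5}
$$

*Sum rule.* Put $Q=\int d\omega\,\eta\,(b+b^\dagger)/(1+\omega^2)$, $\kappa=\hat K(i)$ and $m=\frac2\pi\int\omega j\,d\omega$. The equations of motion and the equal-time commutators give

$$
Q-\ddot Q=B+g\kappa\sigma,\qquad [B,\dot B]=im,\qquad [B-g\kappa\sigma,\dot Q]=i\kappa .
$$

For Hermitian $U$ and $V$ one has $\langle[U,\dot V]\rangle=-2i\operatorname{Re}\langle U\Omega,LV\Omega\rangle$. Let $\varrho$ be the spectral measure of $B\Omega$. The two commutators become

$$
\int\omega\,d\varrho=-\frac m2,\qquad \int\frac{\omega\,(d\varrho-g^2\kappa^2d\mu_\nu)}{1+\omega^2}=-\frac\kappa2 .
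$$

Their difference is

$$
\int\frac{\omega^3\,d\varrho+g^2\kappa^2\,\omega\,d\mu_\nu}{1+\omega^2}=\frac{\kappa-m}{2}.
$$

Both terms have the sign of $\omega$, so their negative-frequency parts are bounded by a constant plus their positive-frequency parts.

For $\omega>0$, the first term is $O(1)$ by $B\Omega=\xi\Omega-g\hat K(L)\sigma\Omega$ and Eq. (S4). The second is $O(g)$ by Cauchy-Schwarz and Eq. (S4). Hence

$$
\int\frac{|\omega|}{1+\omega^2}\,d\mu\lesssim\frac1g. \tag{S6}
$$

*Consequences.* Use Eq. (S5) on dyadic shells below $|\omega|=g^{1/3}$ and Eq. (S6) above. This gives

$$
g^2\!\int\frac{\omega^2\,d\mu}{1+\omega^4}\lesssim g^{2/3},\qquad g^2\!\int\min(\omega^2,\omega^{-4})\,d\mu\lesssim\ln g. \tag{S7}
$$

For every test function, Eqs. (S1) and (S5) also give

$$
\|g\boldsymbol\sigma[\varphi]\|+\|\mathbf X[\varphi]\|\lesssim1, \tag{S8}
$$

with a constant bounded by a Schwartz seminorm of $\varphi$.

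Finally, let $E=\boldsymbol\sigma\cdot\mathbf X$, so that $E^2=|\mathbf X|^2$. Let $\boldsymbol\xi_>$ be the part of $\boldsymbol\xi$ above frequency $g^2$. Then $\|\boldsymbol\xi_>\|\lesssim g^{-2}$, and by Eq. (S7) the derivative of $\mathbf X-\boldsymbol\xi_>$ has norm $\lesssim g^{1/3}$.

Equation (S2) implies $\dot{\boldsymbol\sigma}\cdot\mathbf X=0$. Together with Eq. (S1) and Gaussian moment bounds, it also gives $\|\dot{\boldsymbol\sigma}\cdot\boldsymbol\xi_>\|\lesssim1$. So the derivative of $\boldsymbol\sigma\cdot(\mathbf X-\boldsymbol\xi_>)$ has norm $\lesssim g^{1/3}$ as well, and

$$
\|\mathbf X(t)-\mathbf X(0)\|+\|E(t)-E(0)\|\lesssim|t|\,g^{1/3}+g^{-2}. \tag{S9}
$$

### D. The spin locks to an eigenvector of Λ

Set $\delta=g^{-5/6}$ and define

$$
\bar{\boldsymbol\sigma}(t)=\frac1\delta\int_t^{t+\delta}\boldsymbol\sigma\,dt',\qquad \mathbf s(t)=-\Lambda^{-1}\mathbf X(t)/g .
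$$

Operators without a time argument are taken at $t=0$. Up to $O(1/g)$, the vector $(\bar{\boldsymbol\sigma}-\mathbf s)\Omega$ is obtained from $\boldsymbol\sigma\Omega$ by the multiplier

$$
\frac{1-e^{-i\omega\delta}}{i\omega\delta}-\Lambda^{-1}\hat M(\omega).
$$

Its squared modulus is $\lesssim|\omega|/[\delta(1+\omega^2)]$. By Eq. (S6),

$$
\|\bar{\boldsymbol\sigma}-\mathbf s\|\lesssim(g\delta)^{-1/2}=g^{-1/12}. \tag{S10}
$$

The operator $B_\nu(0)+g\int_0^tK_\nu(t')\sigma_\nu(t')dt'$ is the time-$t$ field evolved freely back to time 0, so it commutes with the spin at time $t$. Thus $[X_k(0),\sigma_i(t)]$ has operator norm $\lesssim gt^2$. With Eq. (S9), for all components and $0\le t\le\delta$,

$$
\|X_k(0)\sigma_i(t)-\sigma_i(t)X_k(t)\|\lesssim g^{-1/2}.
$$

Let $\Pi$ project on $|\mathbf X|<g^{-1/3}$. Combining the last bound with Eq. (S9), with the equation for $\dot\sigma_y$, and with the equation for $\dot\sigma_x$ gives, respectively,

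$$
\|\mathbf X\cdot(\bar{\boldsymbol\sigma}-\boldsymbol\sigma)\|\lesssim g^{-1/2},\qquad
\|\mathbf X\wedge\bar{\boldsymbol\sigma}\|\lesssim g^{-1/6},\qquad
\|\Pi(\bar\sigma_x-\sigma_x)\|\lesssim g^{-1/6}. \tag{S11}
$$

We use these bounds in three steps, writing $\hat{\mathbf X}=\mathbf X/|\mathbf X|$.

1. Since $\sigma_x^2=1$, the third bound and Eq. (S10) give $\|\Pi\|=\|\Pi\sigma_x\|\lesssim g^{-1/12}$.

2. Multiply the first bound on the left by $(1-\Pi)/|\mathbf X|$. This gives $\|(1-\Pi)\hat{\mathbf X}\cdot(\boldsymbol\sigma-\mathbf s)\|\lesssim g^{-1/12}$. The operators $\hat{\mathbf X}\cdot\boldsymbol\sigma=\pm1$ and $\hat{\mathbf X}\cdot\mathbf s$ commute, and $\hat{\mathbf X}\cdot\mathbf s\le0$ because $\Lambda>0$. Therefore $\hat{\mathbf X}\cdot\mathbf s\to-1$ in probability, and the upper sheet is almost empty:
$$
\operatorname{Prob}(E>0)\lesssim g^{-1/6}. \tag{S12}
$$

3. It follows that $|\mathbf X|\gtrsim g$ with probability tending to 1. The second bound then gives $\hat{\mathbf X}\wedge\mathbf s\to0$ in probability.

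Steps 2 and 3 say that $\mathbf s-\Lambda\mathbf s/|\Lambda\mathbf s|\to0$ in probability. Hence $\mathbf s$ concentrates on the four points $\pm\mathbf e,\pm\mathbf f$.

### E. Linear equations in each sector

To condition on one of these points, we need a version of $\mathbf s$ that commutes with the dynamics.

For a real, compactly supported test function $\chi$, take $h=i\tilde\chi/(2\pi\eta_\nu)$ in the definition of $A(t)$. The equal-time bath operator $\Phi_\nu(t)=A(t)+A^\dagger(t)$ then satisfies

$$
\Phi_\nu(t)=\Phi^{\rm in}_\nu[\chi]+g\int_{-\infty}^t\chi\,\sigma_\nu\,dt',\qquad [\Phi_\nu(t),B_\nu(t)]=i\chi(t). \tag{S13}
$$

Likewise $[\Phi^{\rm in}_\nu[\chi],\xi_\nu(t)]=i\chi(t)$. The input field $\Phi_\nu^{\rm in}[\chi]$ has finite variance by Eq. (2), because $\tilde\chi(0)=0$.

Fix a bounded time window containing 0. Choose $\chi$ to be a unit-area bump before the window minus a unit-area bump after it. Inside the window $\Phi_\nu(t)$ is constant, and we define $\mathbf Z$ by $\mathbf n_\nu\cdot\mathbf Z=\Phi_\nu(t)/g$. The components of $\mathbf Z$ commute exactly with each other, and with the spin and $\mathbf X(t)$ throughout the window.

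Put $\mathbf Y(t)=\mathbf X(t)+g\Lambda\mathbf Z$. It is a Gaussian field of bounded norm plus $g\boldsymbol\sigma$ filtered by a multiplier that vanishes at $\omega=0$ and is $O(\omega^{-2})$. By Eq. (S7),

$$
\|\mathbf Y(t)\|=g\,\|\Lambda(\mathbf Z-\mathbf s(t))\|\lesssim\sqrt{\ln g}. \tag{S14}
$$

Let $\mathbf s_a$ be one of the four points, with eigenvalue $\Lambda_a$. Let $F$ be a smooth real cutoff, equal to 1 near $\mathbf s_a$ and supported in a small neighborhood of it. Put $W=F(\mathbf Z)W'$, and write $O\simeq O'$ if $\langle W(O-O')\rangle\to0$ for every $W'$. The operator $W$ commutes with $\mathbf Z$, and with the spin and $\mathbf X$ inside the window.

For a real test function $\varphi$ supported inside the window, we claim

$$
(\sigma_iY_k)[\varphi]\simeq Z_iX_k[\varphi]. \tag{S15}
$$

Since $Y_k[\varphi]=X_k[\varphi]$, the difference of the two sides has expectation

$$
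\int dt\,\big\langle(\sigma_i(t)-Z_i)\Omega,\;W\varphi(t)Y_k(t)\Omega\big\rangle .
$$

By Eqs. (S9) and (S14), $\varphi Y_k$ changes by $o(1)$ in norm over a time $\delta$. We may therefore replace $\sigma_i(t)$ by $\bar\sigma_i(t)$. The result is $\lesssim g^{-1/12}\sqrt{\ln g}$ by Eqs. (S10) and (S14), which proves the claim.

*Transverse equation.* Equation (S2) gives $(\boldsymbol\sigma\wedge\mathbf X)[\varphi]=O(1/g)$. Substituting $\mathbf X=\mathbf Y-g\Lambda\mathbf Z$ and using Eq. (S15),

$$
g\boldsymbol\sigma[\varphi]\wedge\Lambda\mathbf Z\simeq\mathbf Z\wedge\mathbf X[\varphi]. \tag{S16}
$$

*Longitudinal equation.* The same substitution gives

$$
E[\varphi]\simeq\mathbf Z\cdot\mathbf X[\varphi]-g\boldsymbol\sigma[\varphi]\cdot\Lambda\mathbf Z. \tag{S17}
$$

It also shows that $E[\varphi]$ has norm $\lesssim\sqrt{\ln g}$ on the support of $F(\mathbf Z)$.

Now smear the identity $E^2=|\mathbf X|^2$ with $\varphi$ and divide by $g$. By Eq. (S14), the right side is $\simeq-2\Lambda\mathbf Z\cdot\mathbf X[\varphi]$. On the left side, write

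$$
E(t)^2=(E(t)-E_0)^2+E(t)E_0+E_0E(t)-E_0^2,\qquad E_0=E(0).
$$

The first term contributes $O(g^{-1/3})$ by Eq. (S9), and the last is removed by $\int\varphi=0$. On the support of $F(\mathbf Z)$, Eqs. (S12) and (S14) show that $E_0/g+|\Lambda\mathbf Z|$ has norm $\lesssim g^{-1/12}$. The left side is therefore $\simeq-2|\Lambda\mathbf Z|E[\varphi]$, and

$$
|\Lambda\mathbf Z|\,E[\varphi]\simeq\Lambda\mathbf Z\cdot\mathbf X[\varphi]. \tag{S18}
$$

By Sec. D and Eq. (S8), we may replace $\mathbf Z$ by $\mathbf s_a$ in Eqs. (S16) and (S17). The same holds in Eq. (S18), after $E[\varphi]$ is eliminated by Eq. (S17) with the cutoff $|\Lambda\mathbf Z|F$. We obtain

$$
g\,\mathbf s_a\cdot\boldsymbol\sigma[\varphi]\simeq0,\qquad \mathbf s_a\wedge\big(g\Lambda_a\boldsymbol\sigma+\mathbf X\big)[\varphi]\simeq0 .
$$

For every $\Psi\in\mathcal H_{\rm in}$ we have $\|(F(\mathbf Z)-F(\mathbf s))\Psi\|\to0$. This follows from Eq. (S14) for $\Psi=W'\Omega$, and by density in general. The window can thus be eliminated, and Eq. (S8) extends the two equations to all test functions.

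Denote components along and across $\mathbf s_a$ by $\parallel$ and $\perp$, and insert Eq. (S1). The term $M_{\perp\parallel}*\sigma_\parallel$ drops out by the first equation. For all $\Psi\in\mathcal H_{\rm in}$ and all test functions,

$$
\begin{aligned}
&\big\langle F(\mathbf s)\Psi,\;g\sigma_\parallel[\varphi]\,\Omega\big\rangle\to0,\\
&\big\langle F(\mathbf s)\Psi,\;\big(g\Lambda_a\sigma_\perp-gM_{\perp\perp}*\sigma_\perp+\xi_\perp\big)[\varphi]\,\Omega\big\rangle\to0 .
\end{aligned} \tag{S19}
$$

### F. Causality excludes the saddles

First, the sector is asymptotically independent of the inputs. For $\Psi,\Psi'\in\mathcal H_{\rm in}$,

$$
\langle F(\mathbf s)\Psi,\Psi'\rangle-\langle F(\mathbf s)\rangle\langle\Psi,\Psi'\rangle\to0. \tag{S20}
$$

To see this, take $\Psi=W'\Omega$, so that the first term is $\langle F(\mathbf s)\Omega,W'^\dagger\Psi'\rangle$. By Eq. (S14), $F(\mathbf s)\Omega$ is asymptotically invariant under bounded time shifts. We may therefore replace $W'^\dagger\Psi'$ by its average over a long fixed time. By the mean ergodic theorem, this average tends to $\langle\Psi,\Psi'\rangle\Omega$.

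Now take $\mathbf s_a=\pm\mathbf f$. The function $\hat M_{\perp\perp}(iy)$ decreases from $\Lambda_+$ to 0 as $y$ grows. It therefore equals $\Lambda_-$ at some $y>0$.

Choose a real test function $\varphi$ equal to $e^{-yt}$ for $t\ge0$. The operator in the second line of Eq. (S19) becomes $g\sigma_\perp[\psi]+\xi_\perp[\varphi]$, where

$$
\psi(t)=\Lambda_-\varphi(t)-\int_0^\infty M_{\perp\perp}(t')\varphi(t+t')\,dt'
$$

vanishes for $t\ge0$.

Choose $\nu$ with $\mathbf n_\nu\cdot\mathbf e\ne0$. Choose a real test function $\zeta$, compactly supported in $t>0$, with $\int\zeta\varphi\ne0$. Put $\Phi=\Phi_\nu^{\rm in}[\zeta]$ and $\Psi=\Phi\Omega$. By Eq. (S20) and the commutator of $\Phi$ with $\xi_\nu$,

$$
\operatorname{Im}\langle F(\mathbf s)\Psi,\xi_\perp[\varphi]\Omega\rangle=\tfrac12\langle F(\mathbf s)\rangle\,(\mathbf n_\nu\cdot\mathbf e)\!\int\!\zeta\varphi+o(1).
$$

For the spin term, Eq. (S8) lets us approximate $\psi$ by a test function of compact support in $t\le0$. We then replace $F(\mathbf s)$ by $F(\mathbf Z)$, using a window that contains the supports of $\psi$ and $\zeta$.

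By Eq. (S13), $\Phi$ commutes with the spin at all $t\le0$. Hence it commutes with $\sigma_\perp[\psi]$, and $[\Phi,\mathbf Z]$ is a c-number of order $1/g$. It follows that

$$
2i\operatorname{Im}\langle F(\mathbf Z)\Psi,\,g\sigma_\perp[\psi]\Omega\rangle=\big\langle[\Phi,F(\mathbf Z)]\,g\sigma_\perp[\psi]\big\rangle=O(1/g).
$$

Equation (S19) now forces $\langle F(\mathbf s)\rangle\to0$. The saddles carry no weight.

### G. The limiting current

Both wells obey the same Eq. (S19), with $\Lambda_a=\Lambda_+$, $\xi_\perp=\sum c_\nu\xi_\nu$ and $\Lambda_+-\hat M_{\perp\perp}=D$. Their total weight tends to 1, so $F$ can be dropped.

For $\omega>0$, $D$ has no zeros, since $\operatorname{Im}D=-\sum c_\nu^2j_\nu<0$. Take $\Psi\in\mathcal H_{\rm in}$ with compact spectral support in $\omega>0$. On that support, choose $\tilde\varphi=q_\nu$ in the first line of Eq. (S19) and $\tilde\varphi=q_\nu/D$ in the second. This gives $\langle\Psi,v_\nu\rangle\to\langle\Psi,v_\nu^\infty\rangle$, where

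$$
v_\nu^\infty=\int_0^\infty\! d\omega\sqrt{\frac{\omega}{2\pi}}\sum_{\nu'}S_{\nu\nu'}(\omega)\,b_{\nu'}(\omega)\Omega,\qquad
S_{\nu\nu'}=\delta_{\nu\nu'}+\frac{2i\,c_\nu c_{\nu'}\sqrt{j_\nu j_{\nu'}}}{D}.
$$

The matrix $S$ is unitary. It has orthogonal eigenvectors with eigenvalues $1$ and $D^*/D$. Moreover $|S_{12}|^2=\mathcal T$, so

$$
\|v_1^\infty\|^2=P_1-I_\infty,\qquad \|v_2^\infty\|^2=P_2+I_\infty .
$$

The chosen vectors $\Psi$ are dense in a subspace containing $v_\nu^\infty$. Hence $\liminf\|v_\nu\|\ge\|v_\nu^\infty\|$ for both baths.

By Eq. (S3), $\|v_1\|^2+\|v_2\|^2=P_1+P_2=\|v_1^\infty\|^2+\|v_2^\infty\|^2$. Neither $\|v_\nu\|$ can therefore exceed $\|v_\nu^\infty\|$ in the limit, and

$$
I_1=P_1-\|v_1\|^2\to I_\infty .\qquad\blacksquare
$$

---

## References

[1] D. Segal and A. Nitzan, Phys. Rev. Lett. **94**, 034301 (2005).

[2] K. A. Velizhanin, H. Wang and M. Thoss, Chem. Phys. Lett. **460**, 325 (2008).

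[3] C. Wang, J. Ren and J. Cao, Sci. Rep. **5**, 11787 (2015).

[4] D. Gelbwaser-Klimovsky and A. Aspuru-Guzik, J. Phys. Chem. Lett. **6**, 3477 (2015).

[5] Y. Yang and C.-Q. Wu, EPL **107**, 30003 (2014).

[6] N. Ludwin, O. Cremerman, M. Šindelka and D. Gelbwaser-Klimovsky, arXiv:2608.20737.

[7] A. Kato and Y. Tanimura, J. Chem. Phys. **145**, 224105 (2016).

[8] C. Duan, C.-Y. Hsieh, J. Liu and J. Cao, arXiv:1907.11262; published, with J. Wu, in J. Phys. Chem. Lett. **11**, 4080 (2020).

[9] N. Anto-Sztrikacs, F. Ivander and D. Segal, arXiv:2203.06165.

[10] J. Garwoła and D. Segal, arXiv:2408.01865.

[11] M. Brenes, J. Garwoła and D. Segal, arXiv:2501.04220.

[12] S. Marcantoni and M. Merkli, Quantum **9**, 1656 (2025); arXiv:2606.16634.

[13] J. B. Pendry, J. Phys. A **16**, 2161 (1983); L. G. C. Rego and G. Kirczenow, Phys. Rev. Lett. **81**, 232 (1998).

[14] H. C. Longuet-Higgins, U. Öpik, M. H. L. Pryce and R. A. Sack, Proc. R. Soc. A **244**, 1 (1958).

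[15] D. Segal, A. Nitzan and P. Hänggi, J. Chem. Phys. **119**, 6840 (2003).

[16] J. C. Slonczewski, Phys. Rev. **131**, 1596 (1963).

[17] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[18] H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).
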